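\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\ddb}{i\partial\bar\partial}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}

\begin{document}
\title[Numerical Bogomolov sheaves of one-forms]{A short proof that numerical Bogomolov sheaves of one-forms obstruct specialness}
\author{Claude}
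\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact K\"ahler manifold $X$ is special, in the sense of Campana, when no sheaf $\Omega^p_X$ with $p>0$ contains a line bundle of Kodaira dimension $p$. Pereira, Rousseau and Touzet proved that $X$ cannot be special if $\Omega^1_X$ contains a line bundle of numerical dimension one. We give a short proof of their theorem. A scalar elliptic equation replaces the structure theory of foliations with pseudo-effective conormal bundle, and the required sections are written down as Poincar\'e series. We need neither Shimura varieties nor a reduction to the projective case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
On a compact K\"ahler manifold $X$, every rank one coherent subsheaf $M\subset\Omega^p_X$ satisfies Bogomolov's inequality $\kappa(M)\le p$, see \cite{Bog78,Cam04}. When $p>0$ and equality holds, $M$ is a \emph{Bogomolov sheaf}, and the \emph{special} manifolds of Campana \cite{Cam04} are those which carry none. Campana asked whether the same class is obtained when the Kodaira dimension is replaced by the numerical dimension. Pereira, Rousseau and Touzet settled the case of one-forms \cite[Theorem A]{PRT}. The purpose of this note is to give a simpler proof of their result.

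\begin{THM}[Pereira--Rousseau--Touzet]\label{THM:A}
Let $X$ be a compact K\"ahler manifold. If some rank one coherent subsheaf $L\subset\Omega^1_X$ has numerical dimension $1$, then there are an integer $p>0$ and an invertible subsheaf $M\subset\Omega^p_X$ with $\kappa(M)=p$. In other words, $X$ is not special.
\end{THM}

The proof in \cite{PRT} builds on two papers of Touzet. The first \cite{Tou13} equips the foliation defined by $L$ with a transverse hyperbolic structure, by a fixed point argument in a space of currents, and analyses its singularities. The second \cite{Tou16} shows that, for projective $X$, the foliation is a fibration or comes from the quotient of a polydisc by an irreducible lattice. It relies on the Corlette--Simpson classification of rank two local systems \cite{CS08}. In \cite{PRT} this is carried over to K\"ahler manifolds by means of the algebraic reduction and the theorems of \cite{Zuo96,CCE15} on Shafarevich varieties. The Bogomolov sheaf is then found by studying the tautological foliations near the singularities of the quotient and by estimating the volume of a line bundle. Note that general results on fundamental groups of special varieties, such as those of \cite{CCE15,CDY25}, do not give Theorem~\ref{THM:A} directly, because the monodromy of the transverse structure is only defined on the complement of a divisor.

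We use none of these results. The transverse structure comes from one equation of Kazdan--Warner type and an integration by parts, and we never need to describe the singularities of the foliation. The lattice can also be dispensed with: Poincar\'e series produce sections for any discrete group, and the Schwarz lemma controls their poles.

It is therefore enough to prove the following weak substitute for the structure theorem \cite[Theorem D]{PRT}. Let a group $\Pi$ act holomorphically on a connected complex manifold $W$, and let $\D$ be the unit disc. We say that a holomorphic map $W\to\D^q$ has \emph{discrete monodromy} if it is equivariant for a homomorphism $\Pi\to\Aut(\D)^q$ with discrete image.

\begin{THM}\label{THM:B}
Let $Y$ be a compact K\"ahler manifold with universal cover $\widetilde Y$. Let $f:\widetilde Y\to\D$ be a non-constant holomorphic map, equivariant for a representation $\rho:\pi_1(Y)\to\SU(1,1)$. Then $f$ is the first component of a holomorphic map $\widetilde Y\to\D^q$ with discrete monodromy and with no constant component.
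\end{THM}

The proof takes a page. It uses the theorem of Gromov and Schoen on K\"ahler groups acting on trees, and Simpson's lemma that rigid local systems are variations of Hodge structure. These two results already lie behind \cite{CS08}. Together with the divisorial Zariski decomposition, through which the hypothesis is expressed, they are our only tools that are not classical. We do not recover the full structure theorem of \cite{PRT}, and we do not treat the results of that paper on entire curves, function fields and higher codimension.

Several of the ideas below are borrowed. For the Zariski decomposition of the conormal bundle, Proposition~\ref{P:metric} is due to Touzet \cite[Th\'eor\`eme 1]{Tou13}, and the rationality of the negative part is proved in \cite{Tou13,PRT}. Our proof of that proposition is a scalar form of the uniformization argument of Hitchin and Simpson \cite{Hit87,Sim88}, in the spirit of Bradlow's treatment of vortices \cite{Bra90}, combined with the Bochner identity behind Demailly's integrability theorem \cite{Dem02}. The alternative used for Theorem~\ref{THM:B} is the one from which \cite{CS08} starts. The use of Poincar\'e series is classical, see \cite{Kol95}. Finally, it is an idea of \cite{PRT} to wedge several transverse differentials together and let the zeros of the first compensate for the poles of the others.

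In Section~\ref{S:hyperbolic} we construct the transverse hyperbolic structure and extend its developing map to a compact ramified cover. Section~\ref{S:polydisc} contains the proof of Theorem~\ref{THM:B}, and Section~\ref{S:Bogomolov} that of Theorem~\ref{THM:A}.

\section{The transverse hyperbolic structure}\label{S:hyperbolic}

All manifolds are connected. In this section $X$ and $L$ are as in Theorem~\ref{THM:A}, $n=\dim X$, and $\Theta$ is a K\"ahler form. If $n=1$, then $L$ has positive degree and is itself a Bogomolov sheaf, so we assume $n\ge2$.

\subsection{Numerical properties of the conormal bundle}
Replacing $L$ by its double dual, we may take it to be a line bundle. By \cite{Bou04}, a pseudo-effective class has a divisorial Zariski decomposition $\alpha+\{N\}$. Here $N$ is an effective $\R$-divisor, and $\alpha$ is a limit of classes $\mu_*\beta$, where $\mu:X'\to X$ is a modification and $\beta$ is a K\"ahler class on $X'$. The numerical dimension is zero exactly when $\alpha=0$. All we retain from the hypothesis is that $c_1(L)$ is pseudo-effective and that its positive part $\alpha$ is non-zero.

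Since $\alpha$ is pseudo-effective and non-zero, $\alpha\cdot\Theta^{n-1}>0$. Moreover $\alpha\cdot\mu_*\beta\cdot\Theta^{n-2}=\mu^*\alpha\cdot\beta\cdot\mu^*\Theta^{n-2}\ge0$. Passing to the limit, we obtain
\begin{equation}\label{E:dec}
c_1(L)=\alpha+\{N\},\qquad N\ge0,\qquad \alpha\cdot\Theta^{n-1}>0,\qquad \alpha^2\cdot\Theta^{n-2}\ge0.
\end{equation}
From now on we only use (\ref{E:dec}). Saturating $L$ in $\Omega^1_X$ adds an effective divisor, which we absorb into $N$. So we assume that $L$ is saturated. Its local generators $\omega$ are then holomorphic one-forms whose zeros form an analytic set $Z$ of codimension at least two. We write $N=\sum_a\lambda_aN_a$, with distinct prime divisors $N_a$ and $\lambda_a>0$, and we let $s_a$ be a local equation of $N_a$.

\subsection{A transverse metric of constant curvature}
By a \emph{weight} we mean a collection of local real functions $\varphi$ of class $C^2$, one for each choice of $\omega$ and of the $s_a$, such that the forms
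\begin{equation}\label{E:eta}
\eta_\varphi=ie^{\psi}\,\omega\wedge\bar\omega,\qquad \psi=\varphi+\sum_a\lambda_a\log|s_a|^2,
\end{equation}
glue to a form on $X$. This form is continuous and semi-positive, and it vanishes at every point of $\Supp N$. If $\varphi_L$ and $\varphi_a$ are the local potentials of smooth Hermitian metrics on $L$ and $\mathcal O_X(N_a)$, then $\varphi_0=\varphi_L-\sum\lambda_a\varphi_a$ is a smooth weight. The other weights are the $\varphi_0+u$ with $u\in C^2(X,\R)$. Hence $\ddb\varphi$ is a global form in the class $2\pi\alpha$. It may be used to compute intersection numbers, since $u$ is a $C^2$ limit of smooth functions.

\begin{lemma}\label{L:Bochner}
Every weight satisfies $\int_X\ddb\varphi\wedge\eta_\varphi\wedge\Theta^{n-2}\le0$.
\end{lemma}
\begin{proof}
For $\varepsilon>0$, put $\psi_\varepsilon=\varphi+\sum\lambda_a\log(|s_a|^2+\varepsilon e^{\varphi_a})$. Then $\eta_\varepsilon=ie^{\psi_\varepsilon}\omega\wedge\bar\omega$ is a global form of class $C^2$. With $\xi=d\omega+\partial\psi_\varepsilon\wedge\omega$, we have
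\begin{equation}\label{E:Bochner}
\partial\eta_\varepsilon=ie^{\psi_\varepsilon}\xi\wedge\bar\omega,\qquad
\ddb\eta_\varepsilon=e^{\psi_\varepsilon}\xi\wedge\bar\xi+\ddb\psi_\varepsilon\wedge\eta_\varepsilon.
\end{equation}
As $\xi$ has type $(2,0)$, the form $\xi\wedge\bar\xi\wedge\Theta^{n-2}$ is non-negative. Stokes' formula thus gives $\int_X\ddb\psi_\varepsilon\wedge\eta_\varepsilon\wedge\Theta^{n-2}\le0$.

Now let $\varepsilon\to0$. The forms $\eta_\varepsilon\geq 0$ stay bounded. We also have $\ddb\psi_\varepsilon\ge-C\Theta$ with $C$ independent of $\varepsilon$, because in a chart $\log(|s_a|^2+\varepsilon e^{\varphi_a})+c|z|^2$ is plurisubharmonic as soon as $c\geq0$ and $\varphi_a+c|z|^2$ is. The integrands are therefore uniformly bounded below. They converge to $\ddb\varphi\wedge\eta_\varphi\wedge\Theta^{n-2}$ off $\Supp N$, and Fatou's lemma applies.
\end{proof}

\begin{prop}\label{P:metric}
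For every decomposition as in {\rm(\ref{E:dec})}, there is a weight $\varphi$, smooth off $\Supp N$, such that $\ddb\varphi=\eta_\varphi$.
\end{prop}
\begin{proof}
We first solve the trace of this equation with respect to $\Theta$. For $\varphi=\varphi_0+u$, it reads
\begin{equation}\label{E:KW}
\Delta u=he^u-b,
\end{equation}
where $\Delta=\tr_\Theta\ddb$, $h=\tr_\Theta\eta_{\varphi_0}$ and $b=\tr_\Theta\ddb\varphi_0$. The function $h\ge0$ is H\"older continuous, with mean value $h_0>0$. The function $b$ is smooth, and its mean value $b_0$ is positive by (\ref{E:dec}). Choose $C^2$ functions $v_\pm$ with
\[
\Delta v_-=b_0-b,\qquad \Delta v_+=(b_0/h_0)\,h-b.
\]
For a large constant $C$, the functions $u_\pm=v_\pm\pm C$ satisfy
\[
u_-\le u_+,\qquad \Delta u_-\ge he^{u_-}-b,\qquad \Delta u_+\le he^{u_+}-b.
\]
The method of sub- and supersolutions \cite{KW74} yields a solution $u$ of (\ref{E:KW}) between $u_-$ and $u_+$. By elliptic regularity, $u$ is $C^2$ on $X$ and smooth off $\Supp N$.

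The real $(1,1)$-form $\zeta=\ddb\varphi-\eta_\varphi$ now has trace zero, so that $\zeta^2\wedge\Theta^{n-2}=-c_n|\zeta|^2\Theta^n$ with $c_n>0$. Since $\eta_\varphi^2=0$, we get
\[
-c_n\int_X|\zeta|^2\,\Theta^n=4\pi^2\,\alpha^2\cdot\Theta^{n-2}-2\int_X\ddb\varphi\wedge\eta_\varphi\wedge\Theta^{n-2}.
\]
The right hand side is non-negative by (\ref{E:dec}) and Lemma~\ref{L:Bochner}. Hence $\zeta=0$.
\end{proof}

\subsection{Rationality of the divisor}
\begin{lemma}\label{L:rational}
The decomposition {\rm(\ref{E:dec})} can be chosen with all $\lambda_a$ rational.
\end{lemma}
\begin{proof}
By Proposition~\ref{P:metric}, the class $2\pi\alpha$ contains a form $\ddb\varphi$ which vanishes on each $N_a$. So $\alpha\cdot\{N_a\}=0$ in $H^4(X,\R)$, by Poincar\'e duality. Thus the coefficients of $N$ solve the system of linear equations
\[
\Big(c_1(L)-\sum_b x_b\{N_b\}\Big)\cdot\{N_a\}=0\qquad\text{for all }a,
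\]
which is defined over $\Q$. Take a nearby rational solution $(x_b)$, and put $\alpha'=c_1(L)-\sum x_b\{N_b\}$. We still have $x_b>0$ and $\alpha'\cdot\Theta^{n-1}>0$. Finally $\alpha'^2-\alpha^2=(\alpha'+\alpha)(\alpha'-\alpha)=0$, because $\alpha'-\alpha$ is a combination of the $\{N_a\}$.
\end{proof}

\subsection{The developing map}
Fix a rational decomposition and a weight $\varphi$ given for it by Proposition~\ref{P:metric}. Set
\[
\eta=\eta_\varphi,\qquad X_0=X\setminus(Z\cup\Supp N),\qquad \Pi=\pi_1(X_0).
\]
On $X_0$ the form $\eta=\ddb\psi$ is closed. Computing $\partial\eta$ as in (\ref{E:Bochner}), we find
\begin{equation}\label{E:closed}
d\omega+\partial\psi\wedge\omega=0\qquad\text{on }X_0.
\end{equation}
In particular $\omega\wedge d\omega=0$, and near a point of $X_0$ we may take $\omega=dz$ for a coordinate $z$. By (\ref{E:closed}), the real function $\psi$ then depends only on $z$, and it satisfies Liouville's equation $\psi_{z\bar z}=e^\psi$. So $\eta$ is locally the pull-back of the Poincar\'e form
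\[
\eta_\D=\frac{2i\,dw\wedge d\bar w}{(1-|w|^2)^2}
\]
by a holomorphic submersion, which is unique up to $\Aut(\D)$. Analytic continuation gives a holomorphic map
\[
f:\widetilde X_0\to\D\qquad\text{with}\qquad f^*\eta_\D=\eta,
\]
equivariant for a monodromy representation $\Pi\to\Aut(\D)$.

\subsection{Passing to a finite cover}
\begin{prop}\label{P:cover}
There are a normal subgroup $\Pi'\subset\Pi$ of finite index and a compact K\"ahler manifold $Y$ containing $Y_0=\widetilde X_0/\Pi'$ as the complement of a hypersurface, such that $f$ is the pull-back of a holomorphic map $\widetilde Y\to\D$ which is equivariant for a representation $\pi_1(Y)\to\SU(1,1)$.
\end{prop}
\begin{proof}
The group $\Pi$ is finitely generated. By Selberg's lemma, the preimage of the monodromy group in $\SU(1,1)$ has a torsion-free normal subgroup of finite index. This subgroup does not contain $-1$, so it injects into $\Aut(\D)$. We obtain a normal subgroup $\Pi'\subset\Pi$ of finite index on which the monodromy has torsion-free image and lifts, with the same kernel, to $\SU(1,1)$. By the theorems of Grauert--Remmert and Hironaka, the covering $Y_0\to X_0$ extends to a projective morphism $Y\to X$, where $Y$ is a compact manifold and $Y\setminus Y_0$ is a hypersurface (possibly empty). Being projective over $X$, the manifold $Y$ is K\"ahler.

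The kernel of $\Pi'\to\pi_1(Y)$ is normally generated by the boundaries of small discs transverse to the components of $Y\setminus Y_0$. We show that the monodromy $A$ around such a disc is trivial. Let $t$ be a coordinate centred on $Y\setminus Y_0$. We may choose the disc so that the pull-back of $\omega$ is not identically zero. By (\ref{E:eta}), the pull-back of $\eta$ is then
\[
e^{O(1)}|t|^{2r}\,i\,dt\wedge d\bar t\qquad\text{with } r\in\Q_{\ge0}.
\]
Let $g$ be the multivalued function induced by $f$ on the punctured disc. As $r\geq 0$, it maps a path of Euclidean length $\delta$ to a path of hyperbolic length $O(\delta)$. Hence $g$ has a limit in $\D$ along a radius, and we may take this limit to be $0$. Going around the circles centred at the origin, we see that $A(0)=0$ and that $|g(t)|\to0$ as $t\to0$. Write $A(w)=e^{2\pi ib}w$ with $b\in\R$. The function $t^{-b}g$ is single-valued and meromorphic at $0$. So $g$ is $t^c$ times a unit, with $c>0$ and $c-b\in\Z$. Computing $g^*\eta_\D$ gives $c=r+1\in\Q$. Thus $A$ has finite order, and $A=1$ by the choice of $\Pi'$.

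The representation of $\Pi'$ therefore descends to $\pi_1(Y)$, and $f$ descends to the preimage of $Y_0$ in $\widetilde Y$. Being bounded, it extends to $\widetilde Y$. The extension has values in $\D$ by the maximum principle.
\end{proof}

\section{Maps to polydiscs with discrete monodromy}\label{S:polydisc}

\subsection{Two results on K\"ahler groups}
Let $Y$ be a compact K\"ahler manifold. The first result is due to Gromov and Schoen \cite{GS92}. For the formulation in terms of orbifolds, see for instance \cite[Theorem 25]{Nic21}.

\begin{thm}\label{T:GS}
Suppose that $\pi_1(Y)$ acts minimally on a locally finite tree, with no finite orbit of vertices or of ends. Then the action factors through the homomorphism $\pi_1(Y)\to\pi_1^{\rm orb}(C)$ induced by a holomorphic fibration of $Y$ onto a compact hyperbolic orbifold curve $C$.
\end{thm}

Such a fibration lifts to a non-constant holomorphic map $\widetilde Y\to\D$ whose monodromy group is the Fuchsian group $\pi_1^{\rm orb}(C)$.

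The second result is a case of \cite[Lemma 4.5]{Sim92}. A representation is called \emph{rigid} if its conjugacy class is open in the affine variety $\Hom(\pi_1(Y),\SL_2(\C))$.

\begin{thm}\label{T:Simpson}
A rigid Zariski dense representation $\pi_1(Y)\to\SL_2(\C)$ is the monodromy of a polarized complex variation of Hodge structure.
\end{thm}

In rank two this has a concrete meaning. If there is a single Hodge summand, the polarization is definite and the representation is bounded. Otherwise there are two summands, adjacent by irreducibility, and the polarization has signature $(1,1)$. The Hodge filtration is then a holomorphic line subbundle, which is not flat and on which the polarization is definite. It defines a non-constant equivariant holomorphic map from $\widetilde Y$ to a disc in $\mathbb P^1$.

\subsection{Proof of Theorem \ref{THM:B}}
We first check that the image of $\rho$ is not virtually solvable. Otherwise, after a finite \'etale cover, it fixes a point of $\mathbb P^1$, hence by reflection a point $a\in\overline\D$. It then changes the potential $v=2\log\big(|1-\bar aw|^2/(1-|w|^2)\big)$ of $\eta_\D$ only by additive constants. So the non-zero semi-positive form $f^*\eta_\D=d\big(i\bar\partial(v\circ f)\big)$ is exact on a compact K\"ahler manifold, which is absurd.

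Proper algebraic subgroups of $\SL_2$ are virtually solvable. It follows that every representation $\sigma:\pi_1(Y)\to\SL_2(\C)$ with $\ker\sigma\subset\ker\rho$ is Zariski dense. We distinguish two cases.

\smallskip
\noindent\emph{Case 1: for some $\sigma$ with $\ker\sigma\subset\ker\rho$, some trace $t=\tr\sigma(\gamma)$ is not an algebraic integer.}
There are a prime $\ell$ and an embedding $\Q(t)\to\overline{\Q}_\ell$ for which $|t|>1$. Extend it to the finitely generated field containing the matrix entries of $\sigma$. Then $\sigma$ becomes an unbounded Zariski dense representation in $\SL_2(K)$, for a finite extension $K$ of $\Q_\ell$. It has no finite orbit on the Bruhat--Tits tree, nor on its set of ends $\mathbb P^1(K)$. The minimal invariant subtree thus has infinitely many ends, and only $\pm1$ can act trivially on it.

Theorem~\ref{T:GS} gives a non-constant map $f_2:\widetilde Y\to\D$ with discrete monodromy $\rho_2$, such that $\sigma(\ker\rho_2)\subset\{\pm1\}$. Hence $\rho(\ker\rho_2)$ has at most two elements. The image of $(\rho,\rho_2)$ therefore projects with finite kernel onto a discrete group, and so it is discrete. The map $(f,f_2)$ is as required.

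\smallskip
\noindent\emph{Case 2: for every $\sigma$ with $\ker\sigma\subset\ker\rho$, all traces are algebraic integers.}
Let $R$ be an irreducible component of $\Hom(\pi_1(Y),\SL_2(\C))$ through $\rho$. The inclusion $\ker\sigma\subset\ker\rho$ holds for all $\sigma$ outside a countable union of proper subvarieties of $R$. A non-constant regular function takes a transcendental value at a very general point, so all trace functions are constant on $R$. An irreducible representation is determined up to conjugacy by its traces. Hence $\rho$ is rigid.

The traces of $\rho$ are algebraic integers in a finitely generated field, so they lie in a number field $k$. Extend the complex embeddings of $k$ to automorphisms $\tau_1=\mathrm{id},\tau_2,\ldots,\tau_d$ of $\C$. The conjugates $\rho_j=\tau_j\circ\rho$ are again rigid and Zariski dense, as both conditions are algebraic over $\Q$.

The image of $(\rho_1,\ldots,\rho_d)$ meets every compact subset of $\SL_2(\C)^d$ in a finite set. Indeed, by Burnside's theorem there are $\delta_1,\ldots,\delta_4\in\pi_1(Y)$ whose images under $\rho$ form a basis of $M_2(\C)$. If the matrices $\rho_j(\gamma)$ stay in a compact set, then the four algebraic integers $\tr\rho(\gamma\delta_i)\in k$ have all their conjugates bounded. They can thus take only finitely many values, and they determine $\rho(\gamma)$.

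The image remains discrete when we discard the bounded $\rho_j$ and divide each remaining factor by $\pm1$. By Theorem~\ref{T:Simpson}, each unbounded $\rho_j$ admits a non-constant equivariant holomorphic map $f_j$ to a disc, and for $j=1$ we take $f_1=f$. These maps are the components we are looking for.
\qed

\section{Construction of a Bogomolov sheaf}\label{S:Bogomolov}

\subsection{Poincar\'e series}
Let $\Gamma\subset\Aut(\D)^q$ be a discrete group in which the origin has trivial stabilizer, and let $k_1,\ldots,k_q\ge2$ be integers. For $\gamma=(\gamma_1,\ldots,\gamma_q)\in\Gamma$, an affine function $h$ on $\C^q$ and an integer $l\ge1$, put
\[
J_\gamma(w)=\prod_j\gamma_j'(w_j)^{k_j},\qquad P_l(h)=\sum_{\gamma\in\Gamma}(h\circ\gamma)\,J_\gamma^{\,l}.
\]

\begin{lemma}\label{L:Poincare}
The series $P_l(h)$ have the following properties.
\begin{enumerate}
\item\label{I:aut} $P_l(h)$ is holomorphic on $\D^q$, and $(P_l(h)\circ\gamma)\,J_\gamma^{\,l}=P_l(h)$ for all $\gamma\in\Gamma$.
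\item\label{I:bound} The function $P_l(h)\prod_j(1-|w_j|^2)^{lk_j}$ is bounded on $\D^q$.
\item\label{I:limit} As $l\to\infty$, $P_l(h)$ converges to $h$ uniformly near the origin.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ be a small polydisc centred at $0$ whose translates under $\Gamma$ are disjoint. Given $w\in\D^q$, choose $\tau\in\Aut(\D)^q$ with $\tau(w)=0$. The complex Jacobian of $\tau\gamma^{-1}$ at $0$ has modulus $\prod_j(1-|\gamma_j(w_j)|^2)$. The mean value inequality gives, for the Euclidean volume,
\begin{equation}\label{E:packing}
\sum_{\gamma}\prod_j\big(1-|\gamma_j(w_j)|^2\big)^2\le\sum_\gamma\frac{\vol(\tau\gamma^{-1}B)}{\vol(B)}\le\frac{\vol(\D^q)}{\vol(B)}.
\end{equation}
Since $|\gamma_j'(w_j)|(1-|w_j|^2)=1-|\gamma_j(w_j)|^2$ and $lk_j\geq2$, this proves (\ref{I:bound}). It also shows that $\sum_\gamma|J_\gamma(0)|<\infty$. Because $|\gamma_j'(w_j)|\le|\gamma_j'(0)|(1-|w_j|)^{-2}$, the series $\sum_\gamma|J_\gamma|$ converges locally uniformly, and (\ref{I:aut}) follows from the chain rule. Finally, the numbers $|J_\gamma(0)|$ with $\gamma\neq1$ are summable and less than $1$. So there is $c<1$ such that $|J_\gamma|\le c$ for all $\gamma\ne1$ on a fixed neighbourhood of $0$. There $|P_l(h)-h|=O(c^{l-1})$.
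\end{proof}

\subsection{Proof of Theorem \ref{THM:A}}
We keep the notation of Section~\ref{S:hyperbolic}. Proposition~\ref{P:cover} and Theorem~\ref{THM:B} provide a holomorphic map
\[
F=(f_1,\ldots,f_q):\widetilde X_0\to\D^q,\qquad f_1=f,
\]
with no constant component and with discrete monodromy for the action of $\Pi'$. Let $g_1=1,g_2,\ldots,g_d$ represent the cosets of $\Pi'$ in $\Pi$. Since $\Pi'$ is normal, each $F\circ g_i$ has discrete monodromy too, so we may replace $F$ by $(F\circ g_1,\ldots,F\circ g_d)$. The span of the differentials $df_j$ is then invariant under the whole group $\Pi$. Let $p\ge1$ be its generic dimension, and let $\Lambda\subset\Omega^p$ be its top exterior power. This is a $\Pi$-invariant field of lines on a dense open subset of $\widetilde X_0$.

Let $\Gamma$ be the monodromy group of $F$. As no $f_j$ is constant, no element $\gamma\ne1$ of $\Gamma$ fixes the image of $F$ pointwise. We can thus choose a point $x$ at which $F$ has rank $p$ and such that $F(x)$ has trivial stabilizer. Composing the $f_j$ with automorphisms of $\D$, we assume that $F(x)=0$.

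\smallskip
\noindent\emph{Step 1: the tensors.}
Call a set $I\subset\{1,\ldots,q\}$ with $p$ elements a \emph{basis} if $df_I=\bigwedge_{j\in I}df_j$ is not identically zero. Every index belongs to a basis. Form a list $I_1,\ldots,I_m$ by writing each basis twice and then repeating many times a basis which contains $1$. If $k_j$ is the number of terms of the list which contain $j$, we achieve in this way
\begin{equation}\label{E:weights}
k_j\ge2\ \text{ for all }j,\qquad \lambda_ak_1\ge m-k_1\ \text{ for all }a.
\end{equation}
Apply Lemma~\ref{L:Poincare} with these $k_j$. By (\ref{I:limit}), we can fix $l$ so large that $P_l(1)$ does not vanish at $0$ and that the quotients $\phi_j=P_l(w_j)/P_l(1)$ are local coordinates at $0$. By (\ref{I:aut}), the tensor
\[
T(h)=(P_l(h)\circ F)\,(df_{I_1}\cdots df_{I_m})^l\in H^0\big(\widetilde X_0,\Sym^{lm}\Omega^p\big)
\]
is $\Pi'$-invariant. So its norm descends to $X_0$:
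\[
S(h)=\prod_{i=1}^d g_i^*T(h)\in H^0\big(X_0,\Sym^{e}\Omega_X^p\big),\qquad e=lmd.
\]
At a general point $S(h)$ lies in the line $\Lambda^{\otimes e}$, and $S(1)$ is not identically zero.

\smallskip
\noindent\emph{Step 2: $S(h)$ extends holomorphically to $X$.}
By the theorems of Riemann and Hartogs, it suffices to bound all branches of $T(h)$ near a smooth point of $\Supp N$ which is not in $Z$. Choose coordinates there in which the component $N_a$ is given by $s_a=z_1$. Put $\theta_j=df_j/(1-|f_j|^2)$ and $\theta_I=\bigwedge_{j\in I}\theta_j$. By (\ref{I:bound}), it is enough to bound $\theta_{I_1}\cdots\theta_{I_m}$. We estimate the coefficients of the $\theta_j$ in the logarithmic frame $dz_1/z_1,dz_2,\ldots,dz_n$.

In the coordinates $(\log z_1,z_2,\ldots,z_n)$, every point of $X_0$ near the origin is the centre of a polydisc of fixed radius on which all branches of $f_j$ are defined. By the Schwarz--Pick lemma, every $\theta_j$ has bounded coefficients.

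For $\theta_1$ we can do better. Since $2i\theta_1\wedge\bar\theta_1=\eta$, formula (\ref{E:eta}) gives $\theta_1=O(|z_1|^{\lambda_a})\,\omega$. By (\ref{E:closed}), the form
\[
\lambda_a\frac{dz_1}{z_1}\wedge\omega=-d\omega-\partial\varphi\wedge\omega
\]
is bounded, so the coefficients of $dz_2,\ldots,dz_n$ in $\omega$ are divisible by $z_1$. The same is obviously true of the coefficient of $dz_1/z_1$. Hence $\theta_1$ has coefficients $O(|z_1|^{1+\lambda_a})$.

In an exterior product, $dz_1/z_1$ occurs at most once. In the ordinary frame we therefore have $\theta_I=O(|z_1|^{-1})$ for every $I$, and $\theta_I=O(|z_1|^{\lambda_a})$ when $1\in I$. It follows that
\[
\theta_{I_1}\cdots\theta_{I_m}=O\big(|z_1|^{\lambda_ak_1-(m-k_1)}\big),
\]
which is bounded by (\ref{E:weights}).

\smallskip
\noindent\emph{Step 3: the Kodaira dimension.}
Contraction with $S(1)$ is a morphism $\Sym^{e-1}(\bigwedge^pT_X)\to\Omega^p_X$ whose image is $\Lambda$ at a general point. Let $M$ be the saturation of this image. It is an invertible sheaf, and it is a subbundle of $\Omega^p_X$ outside a set of codimension at least two. Hence every $S(h)$ is a global section of $M^{\otimes e}$. For each $j$ and each $t\in\C$, we have on $\widetilde X_0$
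\[
\frac{S(t-w_j)}{S(1)}=\prod_{i=1}^d\big(t-\phi_j\circ F\circ g_i\big).
\]
By interpolation, the coefficients of this polynomial in $t$ lie in the field generated by the ratios of sections of $M^{\otimes e}$. The functions $\phi_j\circ F$ are therefore algebraic over this field. Since $p$ of them have independent differentials at $x$, the field has transcendence degree at least $p$. Thus $\kappa(M)\ge p$, and $\kappa(M)=p$ by Bogomolov's inequality.
\qed

\end{document}
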